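\documentclass[a4paper,notitlepage,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Many positive solutions for a quasilinear Brezis--Nirenberg problem in a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of positive solutions of
\[
\begin{cases}
-\Delta_{p}u=\lambda u^{p-1}+u^{q-1} & \mbox{ in }\Omega,\\
u=0 & \mbox{ on }\partial\Omega,
\end{cases}
\leqno{(P_{\lambda})}
\]
where $\Omega\subset\R^{N}$ is a bounded convex domain and $\lambda\geq0$. In a ball, uniqueness is known up to the critical exponent $q=p^{\ast}$. We prove that there is no $p>2$ for which this theorem extends to convex domains of all dimensions. More precisely, if $N\geq4$ and $q>\frac{N-1}{N-3}p$, then $(P_{\lambda})$ can have arbitrarily many positive solutions in a smooth, uniformly convex domain. When $p>\frac{2N}{N-1}$ this range contains subcritical exponents, and for these the ground state may fail to be unique as well. The proofs rely on a reduction to a supercritical semilinear problem in lower dimension, a uniform \textit{a priori} bound, and a fixed point argument.
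\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^{N}$, $1<p<q$ and $\lambda\geq0$. This article deals with the problem
\[
\begin{cases}
-\Delta_{p}u=\lambda u^{p-1}+u^{q-1} & \mbox{ in }\Omega,\\
u=0 & \mbox{ on }\partial\Omega,
\end{cases}
\leqno{(P_{\lambda})}
\]
where $\Delta_{p}u:=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$. We write $p^{\ast}:=\frac{Np}{N-p}$ if $p<N$ and $p^{\ast}:=\infty$ otherwise, and $\lambda_{1}(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta_{p}$. For $q=p^{\ast}$, $(P_{\lambda})$ is the quasilinear version of the Brezis--Nirenberg problem \cite{BN,GV}.

A \textit{positive solution} of $(P_{\lambda})$ is a weak solution $u\in W_{0}^{1,p}(\Omega)\cap L^{\infty}(\Omega)$ with $u>0$ in $\Omega$. It is called a \textit{ground state} if it minimizes
\[
\frac{\int_{\Omega}\left(|\nabla u|^{p}-\lambda|u|^{p}\right)}{\left(\int_{\Omega}|u|^{q}\right)^{p/q}}
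\]
over $W_{0}^{1,p}(\Omega)\setminus\{0\}$. Ground states exist whenever $q<p^{\ast}$ and $\lambda<\lambda_{1}(\Omega)$.

The number of positive solutions depends on the shape of $\Omega$. For $p=2$ and $\lambda=0$, Dancer \cite{D} constructed nonconvex domains carrying several of them, and conjectured that convexity restores uniqueness. In the plane this was first confirmed for doubly symmetric domains \cite{D,DGP} and for ground states \cite{Lin}, and very recently in general. For $N\geq3$ the conjecture is open. Much less is known when $p\neq2$. For $p>2$ and $\lambda=0$, Brasco and Lindgren \cite{BL} proved that a smooth domain has a unique ground state if $q$ is close to $p$. We record two cases in which uniqueness holds with no smallness assumption:

\setcounter{theorem}{-1}

\begin{theorem}
\label{t0}\strut
\begin{enumerate}
\item \textrm{\cite{AY,DS} If $\Omega$ is a ball, $2\leq p<N$ and $q\leq p^{\ast}$, then $(P_{\lambda})$ has at most one positive solution for every $\lambda\geq0$.}

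\item \textrm{\cite{BCDT,CLPZZ} If $N=p=2$ and $\Omega$ is convex, then $(P_{0})$ has exactly one positive solution.}
\end{enumerate}
\end{theorem}

In (i), radial symmetry is due to Damascelli and Sciunzi, and uniqueness of the radial solution to Adimurthi and Yadava. In view of (ii), it is natural to ask whether the ball in (i) can be replaced by any convex domain. To our knowledge this question has remained open. We have found no example, for any $p$, of a convex domain in which $(P_{\lambda})$ has two positive solutions with $q\leq p^{\ast}$.

We shall show that the answer is negative for every $p>2$. Our standing hypothesis is
\[
N\geq4,\qquad p>2,\qquad q>\frac{N-1}{N-3}\,p.\leqno{(H)}
\]
The first result says that under $(H)$ convexity puts no bound at all on the number of solutions.

\begin{theorem}
\label{mt1} Assume $(H)$ and let $k\in\mathbb{N}$. There exist a bounded convex domain $\Omega\subset\R^{N}$ and a nonempty open interval $J\subset(0,\infty)$ such that $(P_{\lambda})$ has at least $k$ positive solutions for every $\lambda\in J$. One can take for $\Omega$ either a product of two balls, or a domain whose boundary is smooth and has positive principal curvatures.
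\end{theorem}

Restricting attention to ground states does not restore uniqueness:

\begin{theorem}
\label{mt2} Assume $(H)$ and $q<p^{\ast}$, and let $R>1$. There exist a bounded convex domain $\Omega\subset\R^{N}$, of either of the above types, and $\lambda\in(0,\lambda_{1}(\Omega))$ such that $(P_{\lambda})$ has two ground states $u_{1},u_{2}$ with
\[
\frac{\Vert u_{2}\Vert_{L^{\infty}(\Omega)}}{\Vert u_{2}\Vert_{L^{p}(\Omega)}}\geq R\,\frac{\Vert u_{1}\Vert_{L^{\infty}(\Omega)}}{\Vert u_{1}\Vert_{L^{p}(\Omega)}}.
\]
\end{theorem}

Since $\frac{N-1}{N-3}p<p^{\ast}$ if and only if $p>\frac{2N}{N-1}$, we obtain the announced answer:

\begin{corollary}
\label{cor} Let $p>2$, $N\geq4$ and $N>\max\{p,\frac{p}{p-2}\}$. Then the interval $(\frac{N-1}{N-3}p,p^{\ast}]$ is nonempty, and for each $q$ in it the conclusion of Theorem \ref{t0} (i) fails in some smooth, uniformly convex domain. This applies in particular to $q=p^{\ast}$.
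\end{corollary}

\begin{remark}
\label{r1}\strut
\begin{enumerate}
\item The simplest instance of Corollary \ref{cor} is $N=4$, $p=3$ and $9<q\leq12$.

\item Our domains are very wide in $m\leq N-1$ directions. In these directions $u^{p/2}$ approximately solves the \textit{semilinear} equation
\[
-\Delta\psi=\nu\psi+\psi^{r},\qquad r:=\frac{2q}{p}-1,
\]
in a ball of $\R^{m}$. The last inequality in $(H)$ means that $r$ is supercritical for the Laplacian in dimension $N-1$. For $p>2$ this can happen although $q$ is subcritical for the $p$-Laplacian in dimension $N$.

\item The closest earlier work is that of R. Chen \cite{C}, who showed that the first eigenfunction of $-\Delta_{p}$ in a thin domain is governed, in the tangential variables, by the ordinary Laplacian. We need such a reduction for solutions that are not minimizers, together with an $L^{\infty}$ bound that survives the limit. The strategy of transferring nondegenerate solutions from a limit problem is Dancer's \cite{D}.

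\item The multiplicity is not caused by symmetry breaking. The domains and the solutions in Theorem \ref{mt1} can be chosen invariant under $O(m)\times O(N-m)$, see Remark \ref{rsym}.

\item Our argument needs both $p>2$ and $\lambda>0$ to reach exponents $q\leq p^{\ast}$. It does not decide Dancer's conjecture for $N\geq3$, nor its analogue for the $p$-Laplacian with $\lambda=0$. We also do not know whether $(H)$ is optimal.
\end{enumerate}
\end{remark}

In Section \ref{sec:e} we rescale the problem and estimate its energy. Section \ref{sec:b} contains the \textit{a priori} bound. In Section \ref{sec:f} we show that each nondegenerate solution of the limit problem generates a solution of $(P_{\lambda})$. Section \ref{sec:p} deals with the limit problem and with ground states, and ends with the proofs of Theorems \ref{mt1} and \ref{mt2}.

\subsubsection*{Notation}

\begin{itemize}
\setlength{\itemsep}{0.0cm}
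\item From now on $2<p<q$, $r:=\frac{2q}{p}-1$, and $N=m+n$ with $m\geq3$, $n\geq1$. Points of $\R^{N}$ are written $(x,y)\in\R^{m}\times\R^{n}$.

\item $B\subset\R^{m}$ and $\omega\subset\R^{n}$ are the open unit balls, and $Q:=B\times\omega$.

\item $\Vert\cdot\Vert_{t}$ is the norm of $L^{t}(Q)$, and $L_{+}^{2}$ is the cone of nonnegative functions in $L^{2}(Q)$.

\item Functions in $W_{0}^{1,p}$ are extended by zero, and $t^{+}:=\max\{t,0\}$.

\item $C$ denotes positive constants independent of the parameter $\e$ below. We write $f\asymp g$ if $C^{-1}g\leq f\leq Cg$.
\end{itemize}

\section{The rescaled energy}
\label{sec:e}

Set $\Lambda:=\lambda_{1}(\omega)$, and let $\phi>0$ be the corresponding eigenfunction with $\int_{\omega}\phi^{p}=1$. It is radial, belongs to $C^{1}(\overline{\omega})$, and satisfies
\[
|\phi^{\prime}(t)|^{p-1}=\Lambda t^{1-n}\int_{0}^{t}\sigma^{n-1}\phi(\sigma)^{p-1}d\sigma.
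\]
Hence $|\nabla\phi|\asymp|y|^{1/(p-1)}$ and $\phi\asymp1-|y|$. We put
\[
\Phi:=\phi^{p/2},\qquad W:=\frac{2}{p}\,\phi^{2}|\nabla\phi|^{p-2},\qquad A_{1}:=\int_{\omega}W,\qquad A_{2}:=\int_{\omega}\phi^{q},
\]
and note that
\begin{equation}
W\asymp|y|^{\alpha}(1-|y|)^{2},\qquad\alpha:=\frac{p-2}{p-1}\in(0,1).
\label{W}
\end{equation}

We fix a family of convex domains $Q_{\e}$, $0<\e<1$, such that
\begin{equation}
(1-\e^{3})Q\subset Q_{\e}\subset Q,
\label{Qe}
\end{equation}
and consider $(P_{\lambda})$ in
\[
\Omega_{\e}:=\{(x/\e,y):(x,y)\in Q_{\e}\}.
\]
Let $\nabla_{\e}:=(\e\nabla_{x},\nabla_{y})$ and $X_{\e}:=\{u\in W_{0}^{1,p}(Q_{\e}):u\geq0\}$. For $V\in L^{\infty}(Q)$ we shall work with the equation
\begin{equation}
\int_{Q}|\nabla_{\e}u|^{p-2}\nabla_{\e}u\cdot\nabla_{\e}\zeta=\int_{Q}(\Lambda+\e^{2}V)u^{p-1}\zeta\quad\mbox{for all }\zeta\in W_{0}^{1,p}(Q_{\e}).
\label{eqV}
\end{equation}

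\begin{remark}
\label{rscal} If $u\in X_{\e}\setminus\{0\}$ and the left-hand side of \eqref{eqV} is nonnegative for all $\zeta\geq0$, then $u(\e x,y)$ is a supersolution of the $p$-Laplace equation in $\Omega_{\e}$. By the weak Harnack inequality \cite{T}, $u$ is locally bounded away from zero in $Q_{\e}$. In particular, if $u\in X_{\e}\setminus\{0\}$ is bounded and satisfies \eqref{eqV} with $V=\mu+u^{q-p}$ and $\mu\geq0$, then $\e^{2/(q-p)}u(\e x,y)$ is a positive solution of $(P_{\lambda})$ in $\Omega_{\e}$, with $\lambda=\Lambda+\e^{2}\mu$.
\end{remark}

Let $\mathcal{H}$ be the space of all $g\in H_{\mathrm{loc}}^{1}(\R^{m}\times\omega)$ that vanish for $|x|>1$ and satisfy $\int_{Q}W|\nabla g|^{2}<\infty$. For such $g$ we have $g(\cdot,y)\in H_{0}^{1}(B)$ for a.e. $y$. The Bochner integral
\[
\overline{g}:=\frac{1}{A_{1}}\int_{\omega}W(y)g(\cdot,y)\,dy
\]
therefore belongs to $H_{0}^{1}(B)$, and Jensen's inequality gives
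\begin{equation}
A_{1}\int_{B}|\nabla\overline{g}|^{2}\leq\int_{Q}W|\nabla_{x}g|^{2}.
\label{jensen}
\end{equation}

\begin{lemma}
\label{lem:w} Define $s\in(2,3)$ by $\frac{1}{s}=\frac{1}{2}-\frac{1}{5N}$. Every $g\in\mathcal{H}$ satisfies:
\begin{enumerate}
\item $\displaystyle\int_{Q}|y|^{-1/2}(g-\overline{g})^{2}\leq C\int_{Q}W|\nabla_{y}g|^{2}$;

\item $\displaystyle\Big(\int_{Q}\phi^{p}|g|^{s}\Big)^{2/s}\leq C\int_{Q}W|\nabla g|^{2}$.
\end{enumerate}
\end{lemma}

\textit{Proof.}
\begin{enumerate}
\item Let $h\in H_{\mathrm{loc}}^{1}(\omega)$ with $\mathcal{W}:=\int_{\omega}W|\nabla h|^{2}<\infty$. For a.e. unit vector $\theta$, the function $H(t):=h(t\theta)$ is locally absolutely continuous in $(0,1)$. Let $\tau\in(\frac{1}{3},\frac{2}{3})$. The Cauchy--Schwarz inequality yields
\begin{equation}
t^{n-1}|H(t)-H(\tau)|^{2}\leq\frac{1}{1-\alpha}\int_{0}^{\tau}\sigma^{n-1+\alpha}H^{\prime}(\sigma)^{2}d\sigma\quad\mbox{for }0<t<\tau,
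\label{inner}
\end{equation}
while Hardy's inequality yields
\[
\int_{\tau}^{1}|H(t)-H(\tau)|^{2}dt\leq4\int_{\tau}^{1}(1-t)^{2}H^{\prime}(t)^{2}dt.
\]
Consequently
\[
\int_{0}^{1}t^{n-3/2}H^{2}\,dt\leq C\int_{0}^{1}t^{n-1+\alpha}(1-t)^{2}(H^{\prime})^{2}dt+CH(\tau)^{2}.
\]
We integrate in $\tau$ and $\theta$, use \eqref{W}, and replace $h$ by $h-c$ with $c$ constant. With $S:=\{\frac{1}{3}<|y|<\frac{2}{3}\}$ we get
\[
\int_{\omega}|y|^{-1/2}(h-c)^{2}\leq C\mathcal{W}+C\int_{S}(h-c)^{2}.
\]
For a suitable $c$ the last integral is at most $C\mathcal{W}$. If $n\geq2$, this is the Poincar\'{e} inequality in the connected set $S$. If $n=1$, take $c=h(0)$ and let $t\rightarrow0$ in \eqref{inner}.

Since $W$ is bounded, it follows that $|A_{1}^{-1}\int_{\omega}Wh-c|^{2}\leq C\mathcal{W}$, so $c$ may be replaced by $A_{1}^{-1}\int_{\omega}Wh$. It remains to take $h=g(x,\cdot)$ and integrate in $x$.

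\item Write $\mathcal{D}:=\int_{Q}W|\nabla g|^{2}$. From (i), \eqref{jensen} and the Poincar\'{e} inequality in $B$ we obtain $\Vert\,|y|^{-1/4}g\Vert_{2}^{2}\leq C\mathcal{D}$. The function $\chi:=|y|(1-|y|)$ is Lipschitz and $\chi^{2}\leq CW$. Thus $\Vert\chi g\Vert_{H^{1}(Q)}^{2}\leq C\mathcal{D}$, and so $\Vert\chi g\Vert_{2N/(N-2)}^{2}\leq C\mathcal{D}$. Now
\[
(1-|y|)^{1/5}|g|=\big(|y|^{-1/4}|g|\big)^{4/5}\big(\chi|g|\big)^{1/5},\qquad\frac{1}{s}=\frac{4}{5}\cdot\frac{1}{2}+\frac{1}{5}\cdot\frac{N-2}{2N}.
\]
H\"{o}lder's inequality gives $\Vert(1-|y|)^{1/5}g\Vert_{s}^{2}\leq C\mathcal{D}$. As $\phi^{p}\leq C(1-|y|)^{s/5}$, assertion (ii) follows. $\blacksquare$
\end{enumerate}

For $u\in W_{0}^{1,p}(Q)$ we introduce the energy
\[
E_{\e}(u):=\frac{1}{\e^{2}}\int_{Q}\left(|\nabla_{\e}u|^{p}-\Lambda|u|^{p}\right).
\]
We bound it from below by Picone's identity \cite{AH}. For related quadratic lower bounds see \cite{FT,PTT}. Given $u\in X_{\e}$, set
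\begin{equation}
w:=\frac{u}{\phi},\qquad g:=w^{p/2},\qquad a:=w\nabla_{\e}\phi,\qquad b:=\phi\nabla_{\e}w,
\label{not}
\end{equation}
so that $\nabla_{\e}u=a+b$ and $u^{p/2}=\Phi g$. Note that $g\in H_{\mathrm{loc}}^{1}(\R^{m}\times\omega)$, because $u^{p-2}|\nabla u|^{2}$ is integrable. Since $t\mapsto t^{p/2}$ is convex,
\begin{equation}
|a+b|^{p}-|a|^{p}-p|a|^{p-2}a\cdot b\geq\frac{p}{2}|a|^{p-2}|b|^{2}=W|\nabla_{\e}g|^{2}.
\label{pointwise}
\end{equation}

By Hardy's inequality $w\in L^{p}(Q)$. Hence, for $k\geq0$, the function $\zeta:=\phi(w^{p}-k^{p})^{+}$ satisfies $\zeta/\phi\in L^{1}(Q)$ and $\nabla_{y}\zeta\in L^{1}(Q)$. After a cut-off near $\partial\omega$, these two properties allow us to test the equation of $\phi$ with $\zeta(x,\cdot)$. Integrating in $x$, we find
\begin{equation}
\int_{\{w>k\}}\Big[\Big(1-\frac{k^{p}}{w^{p}}\Big)|a|^{p}+p|a|^{p-2}a\cdot b\Big]=\Lambda\int_{Q}(u^{p}-k^{p}\phi^{p})^{+}.
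\label{testphi}
\end{equation}

\begin{lemma}
\label{lem:low} Let $u\in X_{\e}$ and $g=(u/\phi)^{p/2}$. Then $g\in\mathcal{H}$ and
\[
\Vert u^{p/2}\Vert_{2}^{2}\leq CE_{\e}(u),\qquad A_{1}\int_{B}|\nabla\overline{g}|^{2}\leq E_{\e}(u),\qquad\Vert u^{p/2}-\Phi\overline{g}\Vert_{2}^{2}\leq C\e^{2}E_{\e}(u).
\]
\end{lemma}

\textit{Proof.} Combining \eqref{pointwise} with \eqref{testphi} for $k=0$, we get
\[
E_{\e}(u)\geq\int_{Q}W\left(|\nabla_{x}g|^{2}+\e^{-2}|\nabla_{y}g|^{2}\right).
\]
The three estimates now follow from Lemma \ref{lem:w} (ii), \eqref{jensen} and Lemma \ref{lem:w} (i), respectively. $\blacksquare$\newline

The constant $A_{1}$ is asymptotically sharp. To see this, let $\mathcal{Z}$ be the set of functions $z^{p/2}$, where $z\geq0$ is Lipschitz and has compact support in $B$.

\begin{lemma}
\label{lem:up}\strut
\begin{enumerate}
\item $\mathcal{Z}$ is dense in $\{\psi\in H_{0}^{1}(B):\psi\geq0\}$.

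\item Given $\psi\in\mathcal{Z}$, there are $u_{\e}\in X_{\e}$ such that $u_{\e}^{p/2}\rightarrow\Phi\psi$ uniformly and $E_{\e}(u_{\e})\rightarrow A_{1}\int_{B}|\nabla\psi|^{2}$ as $\e\rightarrow0^{+}$.
\end{enumerate}
\end{lemma}

\textit{Proof.}
\begin{enumerate}
\item It is enough to approximate $0\leq\psi\in C_{c}^{\infty}(B)$. For $\eta>0$ let $G_{\eta}(t):=[(t^{2/p}-\eta)^{+}]^{p/2}$. Then $G_{\eta}(\psi)\in\mathcal{Z}$ and $0\leq G_{\eta}^{\prime}\leq1$. As $\eta\rightarrow0^{+}$ we have $G_{\eta}^{\prime}(t)\rightarrow1$ for $t>0$, so $G_{\eta}(\psi)\rightarrow\psi$ in $H_{0}^{1}(B)$.

\item Let $\psi=z^{p/2}$ and $u(x,y):=z(x)\phi(y)$. Since $\int_{\omega}|\nabla\phi|^{p}=\Lambda$,
\[
E_{\e}(u)=\frac{1}{\e^{2}}\int_{Q}\Big[\big(z^{2}|\nabla\phi|^{2}+\e^{2}\phi^{2}|\nabla z|^{2}\big)^{p/2}-z^{p}|\nabla\phi|^{p}\Big].
\]
By dominated convergence this tends to
\[
\frac{p}{2}\int_{Q}z^{p-2}|\nabla z|^{2}\phi^{2}|\nabla\phi|^{p-2}=A_{1}\int_{B}|\nabla\psi|^{2}.
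\]
By \eqref{Qe}, $u_{\e}:=u(\cdot/(1-\e^{3}))$ belongs to $X_{\e}$. This dilation changes $\int|\nabla_{\e}u|^{p}$ and $\int u^{p}$ by $O(\e^{3})$, whence $E_{\e}(u_{\e})=E_{\e}(u)+O(\e)$. $\blacksquare$
\end{enumerate}

\section{A uniform a priori bound}
\label{sec:b}

Because the limit problem is supercritical, we shall have to truncate the nonlinearity. The next estimate will remove the truncation. Its point is that the constant depends neither on $\e$ nor on $\Vert V\Vert_{\infty}$. We use the test functions of D\'{\i}az and Sa\'{a} \cite{DiS}, followed by De Giorgi's iteration.

\begin{proposition}
\label{prop:bound} For every $L>0$ there is $C_{L}>0$, independent of $\e$, with the following property. If $V\in L^{\infty}(Q)$, $\Vert V\Vert_{5N}\leq L$ and $u\in X_{\e}$ satisfies \eqref{eqV}, then
\[
\Vert u^{p/2}\Vert_{\infty}\leq C_{L}\Vert u^{p/2}\Vert_{2}.
\]
\end{proposition}

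\textit{Proof.} By homogeneity we may assume $\Vert u^{p/2}\Vert_{2}=1$. We keep the notation \eqref{not}. For $k>0$ let
\[
\zeta:=\frac{(u^{p}-k^{p}\phi^{p})^{+}}{u^{p-1}},
\]
with $\zeta:=0$ where $u=0$. This is a Lipschitz function of $(u,k\phi)$ and $0\leq\zeta\leq u$, so $\zeta\in W_{0}^{1,p}(Q_{\e})$.

On $\{w>k\}$ write $d:=a+b$ and $\vartheta:=k^{p}/w^{p}$. There we have $\nabla_{\e}\zeta=d+\vartheta[(p-1)d-pa]$, and by Young's inequality
\[
|d|^{p-2}d\cdot\nabla_{\e}\zeta=|d|^{p}+\vartheta\big[(p-1)|d|^{p}-p|d|^{p-2}d\cdot a\big]\geq|d|^{p}-\vartheta|a|^{p}.
\]
We insert $\zeta$ in \eqref{eqV} and subtract \eqref{testphi}. The terms containing $\Lambda$ cancel, and we are left with
\[
\int_{\{w>k\}}\big(|a+b|^{p}-|a|^{p}-p|a|^{p-2}a\cdot b\big)\leq\e^{2}\int_{Q}V(u^{p}-k^{p}\phi^{p})^{+}.
\]
Let $t:=k^{p/2}$, $g_{t}:=(g-t)^{+}\in\mathcal{H}$ and $d\pi:=\phi^{p}\,dx\,dy$. From \eqref{pointwise} and $|\nabla_{\e}g|\geq\e|\nabla g|$ we deduce that
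\begin{equation}
\int_{Q}W|\nabla g_{t}|^{2}\leq\int_{Q}|V|\,(g_{t}^{2}+2tg_{t})\,d\pi\quad\mbox{for all }t>0.
\label{cacc}
\end{equation}
This inequality no longer involves $\e$.

Set $Y(t):=\pi(\{g>t\})$ and $Z(t):=\Vert g_{t}\Vert_{L^{s}(\pi)}$. We have $Y(t)\leq t^{-2}$, because $\int g^{2}d\pi=1$. Lemma \ref{lem:w} (ii) shows that $Z(t)<\infty$. Together with \eqref{cacc} and H\"{o}lder's inequality, it gives
\[
Z(t)^{2}\leq CL\left(Y(t)^{\frac{1}{5N}}Z(t)^{2}+t\,Y(t)^{1/2}Z(t)\right).
\]
For $t\geq t_{0}=t_{0}(L)$ the first term on the right can be absorbed. Thus there is $C_{1}=C_{1}(L)$ such that
\[
(t^{\prime}-t)\,Y(t^{\prime})^{1/s}\leq Z(t)\leq C_{1}t\,Y(t)^{1/2}\quad\mbox{for }t^{\prime}>t\geq t_{0}.
\]
Let $T\geq t_{0}$ and $Y_{j}:=Y(T(2-2^{-j}))$. Then
\[
Y_{j+1}\leq(4C_{1})^{s}\,2^{js}\,Y_{j}^{s/2},\qquad Y_{0}\leq T^{-2}.
\]
Since $s/2>1$, the standard iteration lemma \cite[Chapter 2]{LU} shows that $Y_{j}\rightarrow0$ if $T$ is large enough, depending only on $C_{1}$ and $s$. Hence $g\leq2T$, that is, $u^{p/2}\leq2T\Phi$. $\blacksquare$

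\section{A fixed point approach}
\label{sec:f}

The limit problem is
\[
\begin{cases}
-A_{1}\Delta\psi=\mu\psi+A_{2}\psi^{r} & \mbox{ in }B,\\
\psi=0 & \mbox{ on }\partial B.
\end{cases}
\leqno{(S_{\mu})}
\]
A classical positive solution $\psi$ of $(S_{\mu})$ is \textit{nondegenerate} if $-A_{1}\Delta-\mu-rA_{2}\psi^{r-1}$ has trivial kernel in $H_{0}^{1}(B)$.

To pass from $(S_{\mu})$ to $(P_{\lambda})$ without linearizing the $p$-Laplacian, we use the solution operator of an auxiliary sublinear problem. For $f\in L_{+}^{2}$ let
\[
I_{\e,f}(u):=E_{\e}(u)-2\int_{Q}f|u|^{p/2}.
\]

\begin{lemma}
\label{lem:K} $I_{\e,f}$ has a unique minimizer $u$ in $X_{\e}$, and
\begin{equation}
\int_{Q}|\nabla_{\e}u|^{p-2}\nabla_{\e}u\cdot\nabla_{\e}\zeta=\int_{Q}\big(\Lambda u^{p-1}+\e^{2}fu^{\frac{p}{2}-1}\big)\zeta
\label{EL}
\end{equation}
for all $\zeta\in W_{0}^{1,p}(Q_{\e})$. The map $K_{\e}:L_{+}^{2}\rightarrow L_{+}^{2}$ defined by $K_{\e}f:=u^{p/2}$ is continuous and compact.
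\end{lemma}

\textit{Proof.} By Lemma \ref{lem:low},
\[
\int_{Q}|\nabla_{\e}u|^{p}=\e^{2}E_{\e}(u)+\Lambda\int_{Q}u^{p}\leq CE_{\e}(u)\quad\mbox{for }u\in X_{\e}.
\]
So $I_{\e,f}$ is coercive, and the direct method provides a minimizer in $X_{\e}$. Since $I_{\e,f}(u)=I_{\e,f}(|u|)$, it minimizes $I_{\e,f}$ on the whole of $W_{0}^{1,p}(Q_{\e})$. This functional is $C^{1}$ because $p>2$, and \eqref{EL} follows.

For uniqueness we use convexity with respect to $u^{p}$, as in \cite{BK,DiS}. If $f=0$ a.e. in $Q_{\e}$, the only minimizer is $0$. Otherwise the minimum is negative, so minimizers are positive by Remark \ref{rscal}. Let $u_{1},u_{2}$ be two of them and $u_{3}:=(\frac{1}{2}u_{1}^{p}+\frac{1}{2}u_{2}^{p})^{1/p}\in X_{\e}$. Then $\nabla_{\e}\log u_{3}$ is the convex combination of the $\nabla_{\e}\log u_{i}$ with weights $u_{i}^{p}/(u_{1}^{p}+u_{2}^{p})$. Hence
\[
|\nabla_{\e}u_{3}|^{p}\leq\tfrac{1}{2}|\nabla_{\e}u_{1}|^{p}+\tfrac{1}{2}|\nabla_{\e}u_{2}|^{p},\qquad\mbox{and also}\qquad u_{3}^{p/2}\geq\tfrac{1}{2}u_{1}^{p/2}+\tfrac{1}{2}u_{2}^{p/2}.
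\]
Minimality forces equality a.e. in the first inequality, so $u_{1}/u_{2}$ is constant in $Q_{\e}$. It also forces equality a.e. on $\{f>0\}$ in the second one, so this constant is $1$.

Finally, let $f_{j}\rightharpoonup f$ in $L^{2}(Q)$ with $f_{j}\geq0$, and let $u_{j}$ be the corresponding minimizers. From $I_{\e,f_{j}}(u_{j})\leq0$ and Lemma \ref{lem:low} we get
\begin{equation}
E_{\e}(u_{j})\leq C\Vert f_{j}\Vert_{2}^{2}.
\label{Ebound}
\end{equation}
Along a subsequence, $u_{j}\rightharpoonup u$ in $W_{0}^{1,p}(Q_{\e})$ and $u_{j}^{p/2}\rightarrow u^{p/2}$ in $L^{2}(Q)$. By lower semicontinuity $u$ minimizes $I_{\e,f}$. Uniqueness then gives $K_{\e}f_{j}\rightarrow K_{\e}f$, which proves both continuity and compactness. $\blacksquare$\newline

For $f\in L^{2}(Q)$ let $K_{0}f:=\Phi(y)\psi(x)$, where $\psi\in H_{0}^{1}(B)$ solves
\[
-A_{1}\Delta\psi=\int_{\omega}f(\cdot,y)\Phi(y)\,dy.
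\]
Clearly $K_{0}$ is a compact linear operator on $L^{2}(Q)$.

\begin{lemma}
\label{lem:conv} As $\e\rightarrow0^{+}$, $\Vert K_{\e}f-K_{0}f\Vert_{2}\rightarrow0$ uniformly for $f$ in bounded subsets of $L_{+}^{2}$.
\end{lemma}

\textit{Proof.} Let $\e_{j}\rightarrow0^{+}$ and $0\leq f_{j}\rightharpoonup f$ in $L^{2}(Q)$. Since $K_{0}f_{j}\rightarrow K_{0}f$, it suffices to show that $K_{\e_{j}}f_{j}\rightarrow K_{0}f$ along a subsequence.

Write $K_{\e_{j}}f_{j}=u_{j}^{p/2}=\Phi g_{j}$. By \eqref{Ebound}, $E_{\e_{j}}(u_{j})$ is bounded. Lemma \ref{lem:low} provides a subsequence along which $\overline{g}_{j}\rightharpoonup\psi$ in $H_{0}^{1}(B)$ and $u_{j}^{p/2}\rightarrow\Phi\psi$ in $L^{2}(Q)$. It also gives
\[
I_{0}(\psi)\leq\liminf_{j\rightarrow\infty}I_{\e_{j},f_{j}}(u_{j}),\qquad\mbox{where}\quad I_{0}(\xi):=A_{1}\int_{B}|\nabla\xi|^{2}-2\int_{Q}f\Phi\xi.
\]
By Lemma \ref{lem:up} (ii), this lower limit is at most $I_{0}(\xi)$ for every $\xi\in\mathcal{Z}$. By density, $I_{0}(\psi)\leq I_{0}(\xi)$ for all $0\leq\xi\in H_{0}^{1}(B)$. As $f\geq0$, the unique minimizer of $I_{0}$ in $H_{0}^{1}(B)$ is nonnegative, and so it equals $\psi$. In other words, $\Phi\psi=K_{0}f$. $\blacksquare$

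\begin{proposition}
\label{prop:lift} Let $\mu_{0}>0$, and let $\psi$ be a nondegenerate positive solution of $(S_{\mu_{0}})$. For every $\rho>0$ there is $\delta>0$ such that, if $\e<\delta$ and $|\mu-\mu_{0}|<\delta$, then \eqref{eqV} with $V=\mu+u^{q-p}$ has a bounded solution $u\in X_{\e}\setminus\{0\}$ satisfying
\[
\Vert u^{p/2}-\Phi\psi\Vert_{2}\leq\rho.
\]
\end{proposition}

\textit{Proof.} Put $v_{0}:=\Phi\psi$ and $L:=\Vert\mu_{0}+v_{0}^{r-1}\Vert_{5N}+1$. With $C_{L}$ as in Proposition \ref{prop:bound}, fix
\[
M>\max\big\{\Vert v_{0}\Vert_{\infty},\,C_{L}(\Vert v_{0}\Vert_{2}+1)\big\}.
\]
For $\mu>0$ define
\[
F_{\mu}(t):=t^{+}\big(\mu+\min\{t^{+},M\}^{r-1}\big).
\]
This function is nonnegative and globally Lipschitz. Since $\int_{\omega}\Phi^{2}=1$ and $\int_{\omega}\Phi^{r+1}=A_{2}$, the function $v_{0}$ is a fixed point of $T_{0}:=K_{0}\circ F_{\mu_{0}}$.

We claim that $T_{0}:L^{2}(Q)\rightarrow L^{2}(Q)$ is Fr\'{e}chet differentiable at $v_{0}$, with derivative
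\[
\mathcal{L}h:=K_{0}\big[(\mu_{0}+rv_{0}^{r-1})h\big].
\]
Indeed, let $0\neq h_{j}\rightarrow0$ in $L^{2}(Q)$. As $0<v_{0}<M$ in $Q$, we can write
\[
F_{\mu_{0}}(v_{0}+h_{j})-F_{\mu_{0}}(v_{0})-(\mu_{0}+rv_{0}^{r-1})h_{j}=\eta_{j}h_{j},
\]
where the $\eta_{j}$ are uniformly bounded and tend to $0$ in measure. Then $\Vert\eta_{j}\varphi\Vert_{2}\rightarrow0$ for each $\varphi\in L^{2}(Q)$, so $\eta_{j}h_{j}/\Vert h_{j}\Vert_{2}\rightharpoonup0$. The claim follows from the compactness of $K_{0}$.

If $h=\mathcal{L}h$, then $h=\Phi\xi$ with $\xi\in H_{0}^{1}(B)$ and $-A_{1}\Delta\xi=(\mu_{0}+rA_{2}\psi^{r-1})\xi$. Nondegeneracy gives $h=0$. By the Fredholm alternative, $I-\mathcal{L}$ is invertible. Consider the map
\[
\mathcal{G}_{\e,\mu}(h):=(I-\mathcal{L})^{-1}\big[K_{\e}F_{\mu}(v_{0}+h)-v_{0}-\mathcal{L}h\big].
\]
It is continuous and compact by Lemma \ref{lem:K}.

We are free to decrease $\rho$. So we may assume that $\rho<\min\{1,\Vert v_{0}\Vert_{2}\}$ and, by the claim, that $\Vert\mathcal{G}_{0,\mu_{0}}(h)\Vert_{2}\leq\rho/2$ for $\Vert h\Vert_{2}\leq\rho$. By dominated convergence we may also assume that
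\begin{equation}
\big\Vert\mu+\min\{v^{+},M\}^{r-1}\big\Vert_{5N}\leq L\quad\mbox{if }\Vert v-v_{0}\Vert_{2}\leq\rho\mbox{ and }|\mu-\mu_{0}|\leq\rho.
\label{VL}
\end{equation}
By Lemma \ref{lem:conv} there is $0<\delta<\min\{\rho,\mu_{0}\}$ such that $\mathcal{G}_{\e,\mu}$ maps the ball $\{\Vert h\Vert_{2}\leq\rho\}$ into itself whenever $\e<\delta$ and $|\mu-\mu_{0}|<\delta$. Schauder's theorem yields a fixed point $h$ in this ball. Then $v:=v_{0}+h$ is nontrivial and $v=K_{\e}F_{\mu}(v)$.

Write $v=u^{p/2}$ with $u\in X_{\e}$. By \eqref{EL}, $u$ satisfies \eqref{eqV} with $V=\mu+\min\{v,M\}^{r-1}$. From \eqref{VL} and Proposition \ref{prop:bound} we infer that $\Vert v\Vert_{\infty}\leq C_{L}\Vert v\Vert_{2}<M$. Therefore $V=\mu+v^{r-1}=\mu+u^{q-p}$. $\blacksquare$

\begin{remark}
\label{rsym} Suppose that $\psi$ is radial and $Q_{\e}$ is invariant under $O(m)\times O(n)$. By uniqueness in Lemma \ref{lem:K}, $K_{\e}$ preserves the class of invariant functions, and so does $\mathcal{G}_{\e,\mu}$. Applying Schauder's theorem in this class, we obtain an invariant solution.
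\end{remark}

\section{The limit problem, ground states, and proofs of the main theorems}
\label{sec:p}

The oscillation of the branch of positive solutions of $(S_{\mu})$ for supercritical $r$ was discovered by Budd and Norbury \cite{BuN}. We use it in the following form.

\begin{theorem}[Dolbeault and Flores \cite{DF}]
\label{tDF} Let $m\geq3$ and $r>\frac{m+2}{m-2}$. If $m\geq11$, assume in addition that
\begin{equation}
r<1+\frac{4}{m-4-2\sqrt{m-1}}.
\label{JL}
\end{equation}
Then there is $\nu_{\ast}>0$ such that, given $k\in\mathbb{N}$, the problem
\begin{equation}
-\Delta\psi=\nu\psi+\psi^{r}\ \mbox{ in }B,\qquad\psi=0\ \mbox{ on }\partial B
\label{model}
\end{equation}
has at least $k$ classical positive radial solutions for every $\nu$ close enough to $\nu_{\ast}$.
\end{theorem}

\begin{corollary}
\label{cor:nd} Under the assumptions of Theorem \ref{tDF}, for every $k\in\mathbb{N}$ there is $\mu_{0}>0$ such that $(S_{\mu_{0}})$ has at least $k$ nondegenerate positive radial solutions.
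\end{corollary}

\textit{Proof.} Multiplication by $(A_{1}/A_{2})^{1/(r-1)}$ turns solutions of \eqref{model} into solutions of $(S_{A_{1}\nu})$, so we may work with \eqref{model}. For $\beta>0$ let $U=U(t;\beta)$ solve
\[
U^{\prime\prime}+\frac{m-1}{t}U^{\prime}+U+|U|^{r-1}U=0,\qquad U(0)=\beta,\quad U^{\prime}(0)=0.
\]
By Sturm comparison $U$ has a first zero $\tau(\beta)$, and $U^{\prime}<0$ in $(0,\tau(\beta)]$. Hence $\tau$ is $C^{1}$. The positive radial solutions of \eqref{model} are the functions $\nu^{1/(r-1)}U(\sqrt{\nu}|x|;\beta)$ with $\tau(\beta)=\sqrt{\nu}$. By Sard's theorem we can choose $\nu$ so that there are at least $k$ of them and $\sqrt{\nu}$ is a regular value of $\tau$. Let us check that they are nondegenerate.

Expand an element of the kernel in spherical harmonics. Each coefficient gives a function $h\in C^{1}[0,\tau(\beta)]$ with $h(\tau(\beta))=0$ and
\[
h^{\prime\prime}+\frac{m-1}{t}h^{\prime}+\Big(1+rU^{r-1}-\frac{\ell}{t^{2}}\Big)h=0,
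\]
where $\ell=0$ or $\ell\geq m-1$.

If $\ell=0$, then $h$ is a multiple of $\partial_{\beta}U$. The value of $\partial_{\beta}U$ at $\tau(\beta)$ is $-U^{\prime}(\tau(\beta))\tau^{\prime}(\beta)\neq0$, so $h=0$.

Let $\ell\geq m-1$ and suppose $h\neq0$. Up to a change of sign, $h>0$ on a maximal interval $(t_{1},t_{2})$. The function $\eta:=-U^{\prime}$ solves the same equation with $\ell=m-1$. Thus $\mathcal{J}:=t^{m-1}(h^{\prime}\eta-h\eta^{\prime})$ satisfies
\[
\mathcal{J}^{\prime}=(\ell-m+1)t^{m-3}h\eta\geq0\quad\mbox{in }(t_{1},t_{2}).
\]
This contradicts $\mathcal{J}(t_{1})\geq0>\mathcal{J}(t_{2})$. $\blacksquare$\newline

We turn to ground states. Set
\[
\mu_{\e}:=\min\{E_{\e}(u):u\in X_{\e},\ \Vert u\Vert_{p}=1\},
\]
so that $\lambda_{1}(\Omega_{\e})=\Lambda+\e^{2}\mu_{\e}$. Lemmas \ref{lem:low} and \ref{lem:up} show that $\mu_{\e}\rightarrow\overline{\mu}$ as $\e\rightarrow0^{+}$, where $\overline{\mu}>0$ is the first Dirichlet eigenvalue of $-A_{1}\Delta$ in $B$.

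Assume $q<p^{\ast}$. For $\mu\in[0,\mu_{\e}]$ let $\mathcal{M}_{\e}(\mu)$ be the set of $u\in X_{\e}$ with $\Vert u\Vert_{p}=1$ that minimize
\[
\frac{E_{\e}(u)-\mu\Vert u\Vert_{p}^{p}}{\Vert u\Vert_{q}^{p}}.
\]
This set is nonempty by the compactness of $W_{0}^{1,p}(Q_{\e})\subset L^{q}(Q_{\e})$. Each of its elements satisfies \eqref{eqV} with
\begin{equation}
V=\mu+\kappa u^{q-p},\qquad\kappa:=\frac{E_{\e}(u)-\mu}{\int_{Q}u^{q}}\geq0.
\label{Vgs}
\end{equation}

For fixed $\e$, the set
\begin{equation}
\{(\mu,u):0\leq\mu\leq\mu_{\e},\ u\in\mathcal{M}_{\e}(\mu)\}\quad\mbox{is compact in }\R\times C(\overline{Q_{\e}}).
\label{compact}
\end{equation}
Indeed, take $u_{j}\in\mathcal{M}_{\e}(\mu_{j})$ with $\mu_{j}\rightarrow\mu$. The functions $u_{j}/\Vert u_{j}\Vert_{q}$ are bounded in $W_{0}^{1,p}(Q_{\e})$. Along a subsequence they converge in $L^{q}$ to a minimizer for $\mu$, which is nontrivial. Hence the $u_{j}$ are bounded in $W_{0}^{1,p}(Q_{\e})$ and converge in $L^{q}$ to an element of $\mathcal{M}_{\e}(\mu)$, and the constants $\kappa$ stay bounded. Since $q<p^{\ast}$ and $Q_{\e}$ is Lipschitz, the standard $L^{\infty}$ and H\"{o}lder estimates \cite[Chapter 4]{LU} make the convergence uniform.

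The next result shows that the maxima of these minimizers avoid a whole interval.

\begin{proposition}
\label{prop:gap} Assume $q<p^{\ast}$ and $r>\frac{m+2}{m-2}$. There is $C_{0}>0$ such that, given $M>C_{0}$, the following hold for all small $\e$:
\begin{enumerate}
\item if $\mu\in[0,\mu_{\e}]$, $u\in\mathcal{M}_{\e}(\mu)$ and $\Vert u\Vert_{\infty}\leq M$, then $\Vert u\Vert_{\infty}\leq C_{0}$ and $\mu>0$;

\item if $u\in\mathcal{M}_{\e}(\mu_{\e})$, then $\Vert u\Vert_{\infty}\leq C_{0}$.
\end{enumerate}
\end{proposition}

\textit{Proof.} By Proposition \ref{prop:bound} there is $C_{0}$ such that $\Vert u\Vert_{\infty}\leq C_{0}$ for every solution $u\in X_{\e}$ of \eqref{eqV} with $\Vert u\Vert_{p}=1$ and $0\leq V\leq\overline{\mu}+2$. We take $\e$ so small that $\overline{\mu}/2<\mu_{\e}<\overline{\mu}+1$. If $u\in\mathcal{M}_{\e}(\mu_{\e})$, then $\kappa=0$ in \eqref{Vgs}, and (ii) follows.

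To prove (i), fix $\eta\in(0,\overline{\mu}/2)$ with $\eta\,|Q|^{\frac{q}{p}-1}M^{q-p}\leq1$. Since $r+1>\frac{2m}{m-2}$, there is a nonnegative function in $H_{0}^{1}(B)\setminus L^{r+1}(B)$. Add a small multiple of it to the positive first eigenfunction of $-\Delta$ in $B$, and approximate the sum by means of Lemma \ref{lem:up} (i). By Fatou's lemma we obtain $\psi\in\mathcal{Z}$ such that
\[
\int_{B}\psi^{2}=1,\qquad A_{1}\int_{B}|\nabla\psi|^{2}<\overline{\mu}+\eta,\qquad\Big(A_{2}\int_{B}\psi^{r+1}\Big)^{p/q}>2M^{p}|Q|^{p/q}.
\]
For all small $\e$, Lemma \ref{lem:up} (ii) then gives $\widetilde{u}\in X_{\e}$ with
\[
\Vert\widetilde{u}\Vert_{p}=1,\qquad E_{\e}(\widetilde{u})\leq\mu_{\e}+\eta,\qquad\Vert\widetilde{u}\Vert_{q}^{p}\geq2M^{p}|Q|^{p/q}.
\]

Let $u$ be as in (i). Then $\Vert\widetilde{u}\Vert_{q}^{p}\geq2\Vert u\Vert_{q}^{p}$, and the minimality of $u$ implies
\[
2\big(E_{\e}(u)-\mu\big)\leq E_{\e}(\widetilde{u})-\mu\leq\mu_{\e}+\eta-\mu\leq E_{\e}(u)-\mu+\eta.
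\]
Thus $E_{\e}(u)-\mu\leq\eta$, and in particular $\mu\geq\mu_{\e}-\eta>0$. By H\"{o}lder's inequality $\int_{Q}u^{q}\geq|Q|^{1-\frac{q}{p}}$, so the choice of $\eta$ gives $\kappa u^{q-p}\leq1$ in \eqref{Vgs}. Hence $0\leq V\leq\overline{\mu}+2$, and $\Vert u\Vert_{\infty}\leq C_{0}$. $\blacksquare$\newline

It remains to choose the domains. If $Q_{\e}=Q$, then $\Omega_{\e}$ is a product of two balls. Alternatively, we may take
\[
Q_{\e}=\big\{(x,y):e^{j(|x|^{2}-1)}+e^{j(|y|^{2}-1)}<1\big\},
\]
which satisfies \eqref{Qe} when $j=j(\e)$ is large. The defining function has a positive definite Hessian, so $\partial\Omega_{\e}$ is smooth and has positive principal curvatures. Both families are invariant under $O(m)\times O(n)$, and either can be used below.

\quad

\textit{Proof of Theorem \ref{mt1}.} By $(H)$ we have $r>\frac{N+1}{N-3}$. Let $m$ be the smallest integer such that $m\geq3$ and $r>\frac{m+2}{m-2}$. Then $m\leq N-1$, so $n:=N-m\geq1$. If $m\geq11$, the minimality of $m$ gives $r\leq1+\frac{4}{m-3}$, and \eqref{JL} holds.

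Corollary \ref{cor:nd} provides $\mu_{0}>0$ and distinct nondegenerate positive solutions $\psi_{1},\dots,\psi_{k}$ of $(S_{\mu_{0}})$. Choose $\rho>0$ so that the closed balls of $L^{2}(Q)$ with radius $\rho$ and centers $\Phi\psi_{i}$ are pairwise disjoint. Proposition \ref{prop:lift} applies to each $\psi_{i}$, with a common $\delta\in(0,\mu_{0})$. For $\e<\delta$ and $|\mu-\mu_{0}|<\delta$ it yields $k$ distinct bounded nontrivial solutions of \eqref{eqV} with $V=\mu+u^{q-p}$. By Remark \ref{rscal}, the theorem holds with $\Omega=\Omega_{\e}$ and
\[
J=\big(\Lambda+\e^{2}(\mu_{0}-\delta),\ \Lambda+\e^{2}(\mu_{0}+\delta)\big).\quad\blacksquare
\]

\textit{Proof of Theorem \ref{mt2}.} Take $m=N-1$ and $n=1$, so that $r>\frac{m+2}{m-2}$ by $(H)$. Apply Proposition \ref{prop:gap} with $M:=RC_{0}$, and fix $\e$ as small as required there. Define
\begin{align*}
\Sigma_{1} & :=\{\mu\in[0,\mu_{\e}]:\Vert u\Vert_{\infty}\leq C_{0}\mbox{ for some }u\in\mathcal{M}_{\e}(\mu)\},\\
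\Sigma_{2} & :=\{\mu\in[0,\mu_{\e}]:\Vert u\Vert_{\infty}\geq M\mbox{ for some }u\in\mathcal{M}_{\e}(\mu)\}.
\end{align*}
Both sets are closed by \eqref{compact}. By Proposition \ref{prop:gap} they cover $[0,\mu_{\e}]$, with $0\notin\Sigma_{1}$ and $\mu_{\e}\notin\Sigma_{2}$. As $[0,\mu_{\e}]$ is connected, there is $\mu\in\Sigma_{1}\cap\Sigma_{2}$, and necessarily $0<\mu<\mu_{\e}$.

Thus $\mathcal{M}_{\e}(\mu)$ contains two functions whose maxima differ by a factor of at least $R$. For each of them $\kappa>0$ in \eqref{Vgs}. After multiplication by $\kappa^{1/(q-p)}$ and the rescaling of Remark \ref{rscal}, they become ground states of $(P_{\lambda})$ in $\Omega_{\e}$, with $\lambda=\Lambda+\e^{2}\mu\in(0,\lambda_{1}(\Omega_{\e}))$. These operations multiply the ratio of the $L^{\infty}$ and $L^{p}$ norms by the same constant for both functions, which gives the stated inequality. $\blacksquare$

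\end{document}
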